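\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pp}{\mathbin{\widehat{\times}}}
\newcommand{\cyl}{\operatorname{cyl}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}

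\title{Generators for the injective model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit generating set for the trivial cofibrations of the injective model structure on simplicial presheaves over an arbitrary small category. From it we derive generating sets for Jardine's local model structure and for Cisinski's model structure on presheaves over any local test category. We also determine exactly when the trivial cofibrations of the injective model structure admit finitely presentable generators.
\end{abstract}

\maketitle

\section{Introduction} \label{secintro}
A morphism of simplicial presheaves on a small category $\C$ is called an \emph{injective fibration} if it has the right lifting property with respect to every monomorphism which is a sectionwise weak homotopy equivalence. By a theorem of Heller \cite{Heller}, these are the fibrations of a model structure, the \emph{injective model structure}. It is cofibrantly generated, but the usual proofs of this (see \cite{Jardine87} and \cite[\S A.2.8]{HTT}) are cardinality arguments: the generating set they provide consists of \emph{all} trivial cofibrations of bounded size. By contrast, the trivial cofibrations of the projective model structure are generated by the products of the horn inclusions with the representable presheaves.

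No comparable list appears to have been known for the injective model structure, except for special classes of $\C$, such as the elegant Reedy categories of Bergner and Rezk \cite{BR}. Isaksen \cite{Isaksen} avoids the difficulty by passing to a model structure with fewer cofibrations. The closest general result is due to Shulman \cite[\S 8]{Shulman}, who showed that a sectionwise fibration is an injective fibration precisely when its comparison map to a relative cobar construction admits a retraction over the base. That criterion asks for a global piece of data, and is not a lifting property with respect to a set of morphisms.

In \S\ref{secgen} we solve the problem for every $\C$. To the horn inclusions one need only adjoin one morphism for each of the standard generating cofibrations; it is the inclusion of the base of a relative cone on a bar construction (Definition \ref{def} and Theorem \ref{thm}). It follows that an injective fibration can be recognised by comparing limits with homotopy limits over the subquotients of the representable presheaves (Corollary \ref{corcrit}). Combining the theorem with the description of local fibrations by hypercovers, due to Dugger, Hollander, and Isaksen \cite{DHI}, we obtain generators for Jardine's local model structure (Corollary \ref{corloc}). We also obtain generators for the model structure of Cisinski \cite{Cisinski} on presheaves over a local test category, with no combinatorial hypothesis on that category (Corollary \ref{cortest}).

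Our generators are in general infinite-dimensional, and in \S\ref{secfin} we ask when this can be avoided. We prove that finitely presentable generators exist if and only if every subquotient of a representable presheaf is finitely dominated (Theorem \ref{thmfin}). When $\C$ is a group with torsion, even generators with finite-dimensional domains do not exist (Proposition \ref{proptors}).

\section{The generators} \label{secgen}
We fix a small category $\C$, and write $y(c)$ for the presheaf represented by an object $c$. Presheaves of sets and simplicial sets are both regarded as simplicial presheaves. A presheaf is \emph{cyclic} if it is a quotient of a representable presheaf. We write $N(\C/S)$ for the nerve of the category of elements of a presheaf $S$, we write $b_n$ for the inclusion $\partial\Delta^n \lra \Delta^n$, and we write $f \pp g$ for the pushout-product of $f$ and $g$. A \emph{cell} is a morphism $y(c) \times b_n$, and a \emph{horn} is a morphism $y(c) \times \Lambda^n_k \lra y(c) \times \Delta^n$, where $n \geq 1$ and $0 \leq k \leq n$. The cells and the horns generate the cofibrations and the trivial cofibrations of the projective model structure. Unless otherwise stated, weak equivalences are sectionwise, and a \emph{trivial cofibration} is a monomorphism which is a weak equivalence.

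\begin{definition} \label{def}
For a presheaf $S$, define simplicial presheaves $RS \subseteq R^+S$ by
\begin{equation*}
RS(c) = \coprod_{x \in S(c)} N\bigl((c,x)/(\C/S)\bigr),
\qquad
R^+S(c) = \coprod_{x \in S(c)} N\bigl(((c,x)/(\C/S))^{\triangleright}\bigr),
\end{equation*}
where $(-)^{\triangleright}$ freely adjoins a terminal object, the \emph{cone point}. Morphisms of $\C$ act by precomposition and preserve cone points. For a subpresheaf $A \subseteq B$, let $j_{A,B}$ denote the inclusion
\begin{equation*}
j_{A,B} \colon RB \cup R^+A \lra R^+B.
\end{equation*}
Let $J$ be the set consisting of the horns and the morphisms $j_{A,B} \pp b_n$, where $B$ is a quotient of some $y(c)$, $A$ is a subpresheaf of $B$, and $n \geq 0$.
\end{definition}

Thus an $m$-simplex of $RS(c)$ is a string $c \to c_0 \to \cdots \to c_m$ in $\C$ together with an element of $S(c_m)$. The projection $\varepsilon \colon R^+S \lra S$ to the indexing set has a section $\iota \colon S \lra R^+S$, which picks out the cone points. The natural transformation to the cone point is a simplicial homotopy from the identity to $\iota\varepsilon$, so $\varepsilon$ is a simplicial homotopy equivalence.

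\begin{remark} \label{remholim}
The object $RS$ is the familiar bar resolution of $S$. Let $X(P)$ denote the simplicial set of morphisms $P \lra X$. Then $X(S)$ is the limit of $X$ over the elements of $S$, and $X(RS)$ is the corresponding Bousfield--Kan homotopy limit \cite[Chapter XI]{BK}. If $\C$ is a group and $S$ is an orbit with stabiliser $H$, these are the fixed points and the homotopy fixed points of $H$.
\end{remark}

It will be useful in \S\ref{secfin} to have isolated the properties of $j_{A,B}$ that we need.

\begin{definition} \label{defres}
A \emph{resolution} of an inclusion $i \colon A \lra B$ is a factorisation
\begin{equation*}
\xymatrix{ A \ar[r]^-k & T \ar[r]^-j & Z \ar[r]^-r & B }
\end{equation*}
of $i$ such that
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item $k$ is a projective cofibration,
\item $j$ is a trivial cofibration, and
\item $r$ has a section $s$ with $si = jk$.
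\end{enumerate}
\end{definition}

\begin{lemma} \label{lemres}
Every inclusion of presheaves $A \subseteq B$ has a resolution with $j = j_{A,B}$.
\end{lemma}
\begin{proof}
Let $T = RB \cup R^+A$ and $Z = R^+B$. Let $k$ be the inclusion of the cone points of $R^+A$, and let $r = \varepsilon$. Then (iii) holds with $s = \iota$.

In each degree, $T$ is the coproduct of $A$ with a family of representable presheaves, and the degeneracy operators carry these representable summands isomorphically onto one another. Hence the skeletal filtration builds $T$ from $A$ by attaching cells: one copy of $y(c_0) \times \Delta^m$ for each non-degenerate simplex $(c_0 \to \cdots \to c_m, x)$ of $N(\C/B)$, and one copy of $y(c_0) \times \Delta^{m+1}$, its cone, for each such simplex of $N(\C/A)$. This proves (i).

For any presheaf $S$, each of the categories used to define $RS$ has an initial object, so the composite $RS \lra R^+S \lra S$ is a weak equivalence. Hence $RS \lra R^+S$ is a trivial cofibration. Since $RB \cap R^+A = RA$, the inclusion $RB \lra T$ is a pushout of $RA \lra R^+A$. Its composite with $j_{A,B}$ is $RB \lra R^+B$, and so (ii) follows by two-out-of-three.
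\end{proof}

We recall two standard facts. The second is the essential step in Kan's recognition theorem \cite[Theorem 2.1.19]{Hovey}.

\begin{lemma} \label{lemmono}
Every monomorphism of simplicial presheaves is a transfinite composite of pushouts of morphisms $(A \subseteq B) \pp b_n$ with $B$ cyclic.
\end{lemma}
\begin{proof}
By the skeletal filtration, an inclusion $P \subseteq Q$ is a countable composite of pushouts of the morphisms $(P_n \cup L_nQ \subseteq Q_n) \pp b_n$, where $L_nQ$ is the presheaf of degenerate $n$-simplices. Any inclusion of presheaves is obtained by adjoining one element at a time. If $B$ is the cyclic subpresheaf generated by the new element, then $S \subseteq S \cup B$ is a pushout of $S \cap B \subseteq B$.
\end{proof}

\begin{lemma} \label{lemkan}
Let $K$ be a set of trivial cofibrations in a locally presentable model category. If every weak equivalence with the right lifting property with respect to $K$ is a trivial fibration, then $K$ generates the trivial cofibrations.
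\end{lemma}
\begin{proof}
Factor a trivial cofibration $f$ as $pg$, where $g$ is a transfinite composite of pushouts of members of $K$ and $p$ has the right lifting property with respect to $K$. Then $p$ is a weak equivalence, hence a trivial fibration, and so $f$ is a retract of $g$.
\end{proof}

For a morphism $p \colon X \lra Y$ of simplicial presheaves and $n \geq 0$, let
\begin{equation*}
p_n \colon X^{\Delta^n} \lra X^{\partial\Delta^n} \times_{Y^{\partial\Delta^n}} Y^{\Delta^n}
\end{equation*}
be the induced morphism. By adjunction, $p$ has the right lifting property with respect to $f \pp b_n$ if and only if $p_n$ has it with respect to $f$.

\begin{lemma} \label{lemkey}
Choose a resolution $(k,j,r)$ of each inclusion into a cyclic presheaf, and let $K$ consist of the horns and all of the morphisms $j \pp b_n$. Then every weak equivalence with the right lifting property with respect to $K$ has the right lifting property with respect to all monomorphisms.
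\end{lemma}
\begin{proof}
Let $p$ be such a weak equivalence. It lifts against the horns, so it is a sectionwise trivial Kan fibration, and therefore so is each $p_n \colon E \lra F$. By Lemma \ref{lemmono}, it is enough to show that $p_n$ lifts against each inclusion $i \colon A \lra B$ with $B$ cyclic. Suppose given $a \colon A \lra E$ and $b \colon B \lra F$ with $p_n a = bi$. We solve the following two lifting problems in turn.
\begin{equation*}
\xymatrix@=3em{
A \ar[r]^-a \ar[d]_-k & E \ar[d]^-{p_n} \\
T \ar[r]_-{brj} \ar@{..>}[ur]^-t & F
}
\qquad\qquad
\xymatrix@=3em{
T \ar[r]^-t \ar[d]_-j & E \ar[d]^-{p_n} \\
Z \ar[r]_-{br} \ar@{..>}[ur]^-z & F
}
\end{equation*}
The first has a solution because $k$ is a projective cofibration, and the second because $j \pp b_n$ belongs to $K$. Then $zs \colon B \lra E$ satisfies $zsi = zjk = a$ and $p_n zs = brs = b$.
\end{proof}

\begin{theorem} \label{thm}
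For every small category $\C$, the set $J$ of Definition \ref{def} generates the trivial cofibrations of the injective model structure on simplicial presheaves over $\C$.
\end{theorem}
\begin{proof}
The members of $J$ are trivial cofibrations, by Lemma \ref{lemres} and the pushout-product property of simplicial sets. By Lemmas \ref{lemres} and \ref{lemkey}, they satisfy the hypothesis of Lemma \ref{lemkan}.
\end{proof}

Lemmas \ref{lemres}, \ref{lemmono}, and \ref{lemkey} do not presuppose the injective model structure. Together with Kan's recognition theorem, they therefore also prove its existence, with no appeal to a cardinality bound on weak equivalences. Note too that if $\C$ is finite, then $J$ is a countable set of morphisms between degreewise finite objects.

\begin{corollary} \label{corcrit}
A morphism $p \colon X \lra Y$ is an injective fibration if and only if
\begin{enumerate}[font=\normalfont, label=(\alph*)]
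\item for every subpresheaf $A$ of a cyclic presheaf $B$, the morphism $X(B) \lra X(A) \times_{Y(A)} Y(B)$ is a Kan fibration, and
\item for every subpresheaf $S$ of a cyclic presheaf, the following square is homotopy cartesian.
\begin{equation*}
\xymatrix{
X(S) \ar[r] \ar[d] & X(RS) \ar[d] \\
Y(S) \ar[r] & Y(RS)
}
\end{equation*}
\end{enumerate}
\end{corollary}
\begin{proof}
For $f \colon P \lra Q$, write $\langle f,p \rangle$ for the morphism $X(Q) \lra X(P) \times_{Y(P)} Y(Q)$. Injective fibrations satisfy (a), so we may assume (a) throughout. The pushout-product of $b_n$ with a horn inclusion of simplicial sets is anodyne, so by Lemma \ref{lemmono} the morphism $\langle f,p \rangle$ is a Kan fibration for every monomorphism $f$. In particular, $p$ is a sectionwise Kan fibration, and the vertical morphisms in (b) are Kan fibrations.

Let $e_S$ denote the inclusion $RS \lra R^+S$. Since $R^+S \lra S$ is a simplicial homotopy equivalence, the square in (b) is homotopy cartesian if and only if $\langle e_S,p \rangle$ is a trivial Kan fibration. This is so if $p$ is an injective fibration, as $e_S$ is a trivial cofibration.

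Conversely, assume (b). Since $e_B$ is a pushout of $e_A$ followed by $j_{A,B}$, the morphism $\langle e_B,p \rangle$ is $\langle j_{A,B},p \rangle$ followed by a pullback of $\langle e_A,p \rangle$. Hence the Kan fibration $\langle j_{A,B},p \rangle$ is trivial. So $p$ lifts against $J$, and Theorem \ref{thm} applies.
\end{proof}

For a morphism $f \colon P \lra Q$, let $\Cyl(f) = (P \times \Delta^1) \sqcup_{P \times \{1\}} Q$, and let $\cyl(f) \colon P \lra \Cyl(f)$ be the inclusion of $P \times \{0\}$. The projection $\Cyl(f) \lra Q$ is a simplicial homotopy equivalence with an evident section.

Suppose now that $\C$ carries a Grothendieck topology. Jardine's \emph{local model structure} \cite{Jardine87} is the simplicial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the local weak equivalences. A morphism is a \emph{local trivial fibration} if each lifting problem against $b_n$, over any object of $\C$, can be solved after restriction along every member of some covering sieve. Local trivial fibrations are local weak equivalences, and a sectionwise Kan fibration which is a local weak equivalence is a local trivial fibration \cite[Theorem 4.32]{Jardine15}.

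Following \cite{DHI}, we call a set $H$ of local trivial fibrations $U \lra y(c)$ \emph{dense} if every local trivial fibration $E \lra y(c)$ has a member of $H$ factoring through it. For instance, let $\kappa$ be an infinite cardinal bounding the number of morphisms of $\C$. Then those $U \lra y(c)$ with at most $\kappa$ simplices form a dense set up to isomorphism: starting from the empty subobject of $E$, adjoin local solutions to all lifting problems, and repeat countably many times.

\begin{corollary} \label{corloc}
If $H$ is dense, then $J \cup \{\cyl(u) \pp b_n : u \in H,\ n \geq 0\}$ generates the trivial cofibrations of the local model structure.
\end{corollary}
\begin{proof}
These morphisms are monomorphisms and local weak equivalences. Let $p$ be a local weak equivalence which lifts against them. Then $p$ is a sectionwise Kan fibration, and hence a local trivial fibration. So is each $p_n \colon E \lra F$, because $b_m \pp b_n$ is a finite composite of pushouts of boundary inclusions.

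Given $x \colon y(c) \lra F$, density applied to the pullback of $p_n$ along $x$ provides $u \colon U \lra y(c)$ in $H$ and a lift of $xu$ to $E$. As $p_n$ lifts against $\cyl(u)$, this extends to a lift of $\Cyl(u) \lra y(c) \lra F$, whose restriction to $y(c)$ is a lift of $x$. Thus every $p_n$ is sectionwise surjective on vertices, which is to say that $p$ is a sectionwise trivial Kan fibration. Lemmas \ref{lemkey} and \ref{lemkan} finish the proof.
\end{proof}

We turn to test categories. Let $W$ be the class of morphisms of presheaves of sets $X \lra Y$ for which $N(\C/X) \lra N(\C/Y)$ is a weak homotopy equivalence. Define a cosimplicial presheaf $D$ by $D^n(c) = \Fun(\C/c,[n])$, the set of functors; thus $D^0$ is terminal and $D^1$ is the subobject classifier. The category $\C$ is a \emph{local test category} if and only if the projection $X \times D^1 \lra X$ belongs to $W$ for every presheaf $X$ (see \cite[\S 1.5]{Maltsiniotis}). In that case the monomorphisms and $W$ are the cofibrations and the weak equivalences of a model structure on presheaves of sets \cite[Corollaire 4.2.18]{Cisinski}. Let
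\begin{equation*}
\rho(P) = \int^{[n]} P_n \times D^n
\end{equation*}
be the associated realisation of a simplicial presheaf $P$. The functor $\rho$ has a right adjoint $\sigma$, given by $\sigma(X)_n = X^{D^n}$. The comparison made in the next proof is an instance of Cisinski's simplicial completion \cite[\S 2.3]{Cisinski}.

\begin{corollary} \label{cortest}
Let $\C$ be a local test category, and let $J'$ be the set of morphisms $\cyl(y(u)) \pp b_n$, where $u$ is a morphism of $\C$ and $n \geq 0$. Then $\rho(J \cup J')$ generates the trivial cofibrations of Cisinski's model structure on presheaves over $\C$.
\end{corollary}
\begin{proof}
For a simplicial presheaf $P$, let $h(P)$ be the diagonal of $[n] \mapsto N(\C/P_n)$; this is a model for the homotopy colimit of $P$. The functor $h$ preserves colimits, monomorphisms, weak equivalences, and products with simplicial sets. Call a morphism an \emph{$h$-equivalence} if $h$ sends it to a weak homotopy equivalence. Since each $h(y(c))$ is contractible, the members of $J \cup J'$ are $h$-equivalences.

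Every $D^1$-homotopy equivalence belongs to $W$, and the natural transformation from the constant functor at $0$ to the identity of $[n]$ gives a $D^1$-contraction of $D^n$. Hence $X \times D^n \lra X$ and $X \lra X^{D^n}$ belong to $W$ for every presheaf $X$. In particular, $X \lra \sigma(X)$ is an $h$-equivalence.

Next put $\tau(P) = \int^{[n]} P_n \times D^n \times \Delta^n$. We claim that $\rho$ and $\tau$ preserve monomorphisms. For any non-empty category $\mathcal{D}$, the colimit of the sets $\Fun(\mathcal{D},[m])$ over the simplices $\Delta^m \lra \partial\Delta^n$ injects into $\Fun(\mathcal{D},[n])$, since each of its elements has a canonical representative given by the image factorisation. Taking $\mathcal{D}$ to be $\C/c$ or $\C/c \sqcup [l]$, we see that $\rho(b_n)$ and $\tau(b_n)$ are monomorphisms, and the claim follows from Lemma \ref{lemmono}.

The natural morphisms $P \longleftarrow \tau(P) \lra \rho(P)$ are $h$-equivalences when $P$ is the product of a presheaf with $\Delta^n$. By skeletal induction and the gluing lemma, they are so for all $P$. Therefore $\rho(J \cup J')$ consists of monomorphisms in $W$.

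Finally, let $p \in W$ lift against $\rho(J \cup J')$. Then $q = \sigma(p) \colon P \lra Q$ is an $h$-equivalence which lifts against $J \cup J'$, and so is in particular a sectionwise Kan fibration. For $u \colon c \lra d$, the morphism $\langle \cyl(y(u)),q \rangle$ is a trivial Kan fibration and $\Cyl(y(u)) \lra y(d)$ is a simplicial homotopy equivalence. So the naturality square of $q$ at $u$ is homotopy cartesian. By Puppe's theorem (see \cite{Puppe} or \cite[Theorem 1.4]{Rezk}), when all the naturality squares of a morphism of diagrams of simplicial sets are homotopy cartesian, each of its components is a homotopy pullback of the induced morphism of homotopy colimits. Hence $q$ is a sectionwise weak equivalence, and by Lemma \ref{lemkey} it lifts against all monomorphisms. Since $\rho(S) \cong S$ naturally in the presheaf $S$, so does $p$. Now apply Lemma \ref{lemkan}.
\end{proof}

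\begin{remark}
The argument of Lemma \ref{lemkey} applies whenever a locally presentable category carries two model structures with the same weak equivalences, the second having more cofibrations than the first. Given a cofibration $i$ of the second, write $i = wk$ with $k$ a cofibration of the first and $w$ a weak equivalence. Then write $w = rj$ with $j$ a trivial cofibration and $r$ a trivial fibration of the second. Lifting $i$ against $r$ gives a section $s$ of $r$ with $si = jk$. Hence, to pass from generating trivial cofibrations of the first model structure to those of the second, it suffices to adjoin one morphism $j$ for each generating cofibration $i$ of the second. This covers the projective and injective model structures on diagrams in any combinatorial model category.
\end{remark}

\section{Finite generation} \label{secfin}
We say that a presheaf is \emph{finitely dominated} if, in the homotopy category of simplicial presheaves, it is a retract of an object built from finitely many cells. If $S$ is finitely dominated, then the derived mapping space $\Map(S,-)$ preserves filtered colimits up to weak equivalence. Moreover, $S$ is then finitely presentable, being a retract of the presheaf $\pi_0$ of a finite cell complex.

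The proof of the next theorem adapts two classical devices. One is the argument of Bass and Papp that a ring is noetherian if its injective modules are closed under direct sums. The other is Mather's use of mapping tori \cite{Mather}, which here circumvents a finiteness obstruction.

\begin{theorem} \label{thmfin}
The following are equivalent for a small category $\C$.
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item The trivial cofibrations of the injective model structure are generated by a set of morphisms between finitely presentable simplicial presheaves.
\item Every subpresheaf of a cyclic presheaf is finitely dominated.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $K$ be such a generating set. Then the injectively fibrant objects are closed under filtered colimits. We first show that the subpresheaves of a cyclic presheaf $B$ satisfy the ascending chain condition.

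Let $\Omega$ be the subobject classifier, and let $E = \bigcup_m \Omega^m$ be the presheaf of sequences in $\Omega$ which are eventually true. A morphism $P \lra \cosk_0 \Omega^m$ amounts to a morphism $P_0 \lra \Omega^m$, so each $\cosk_0\Omega^m$ has the extension property for monomorphisms. Their union $\cosk_0 E$ is therefore injectively fibrant. It is also sectionwise contractible, so it too has the extension property for monomorphisms. Given a chain $A_0 \subseteq A_1 \subseteq \cdots$ in $B$ with union $A$, the characteristic morphisms of the $A_m$ define a morphism $A \lra E$, which thus extends to $B$. As $B$ is cyclic, the extension lands in some $\Omega^m$, and so the chain is eventually constant.

It follows that every subpresheaf $S$ of $B$ is finitely generated. The object $RS$ is a cell complex; let $RS \lra F$ be a relative $K$-cell complex with $F$ injectively fibrant. The isomorphism $S \cong RS \cong F$ in the homotopy category is represented by a morphism $S \lra F$. Since all the attached morphisms are monomorphisms between finitely presentable objects, $F$ is the directed union of its finite subcomplexes, and so $S$ lands in one of them, say $F'$. Now $F'$ is obtained from a finite subcomplex $P$ of $RS$ by attaching members of $K$, and so is weakly equivalent to $P$. Hence $S$ is a retract of $P$ in the homotopy category, which proves (ii).

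Conversely, assume (ii), and let $i \colon A \lra B$ be an inclusion with $B$ cyclic. By Lemmas \ref{lemkan} and \ref{lemkey}, it suffices to find a resolution of $i$ in which $T$ and $Z$ are finitely presentable. We work in the category $\E$ of factorisations $A \lra X \lra B$ of $i$, with the model structure induced by the projective one. This is a simplicial model category with terminal object $B$, and its tensors are given by $X \otimes L = (X \times L) \sqcup_{A \times L} A$. The derived mapping space from $B$ to $X$ in $\E$ is the total homotopy fibre of the square
\begin{equation*}
\xymatrix{
\Map(B,X) \ar[r] \ar[d] & \Map(A,X) \ar[d] \\
\Map(B,B) \ar[r] & \Map(A,B),
}
\end{equation*}
and so by (ii) it preserves filtered colimits in $X$ up to weak equivalence.

In $\E$, the object $B$ is weakly equivalent to the relative cell complex $RB \cup R^+A$, which is the directed union of its finite relative subcomplexes. Hence for one such subcomplex $T_0$ there is a morphism $f \colon B \lra T_0$ in the homotopy category of $\E$. Let $g \colon T_0 \lra B$ be the structure morphism; then $gf$ is the identity, as $B$ is terminal.

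Every object of $\E$ has a fibrant replacement which is a directed union of extensions by finitely many horns. As $T_0$ is cofibrant and finitely presentable, there are therefore such an extension $v \colon T_0 \lra T_1$ and a morphism $e \colon T_0 \lra T_1$ representing $vfg$. Define $T$ by the following pushout in $\E$.
\begin{equation*}
\xymatrix@=3em{
T_0 \otimes \partial\Delta^1 \ar[r]^-{(v,e)} \ar[d] & T_1 \ar[d] \\
T_0 \otimes \Delta^1 \ar[r] & T
}
\end{equation*}
Then $T$ is obtained from $A$ by attaching finitely many cells, and it is a mapping torus of $fg$. The mapping tori of $fg$ and $gf$ are weakly equivalent, since each results from collapsing one of the two cylinders in the cyclic union of the mapping cylinders of $f$ and $g$. The mapping torus of $gf$ is $B \otimes S^1$, where $S^1 = \Delta^1/\partial\Delta^1$; this tensor has the correct homotopy type because $i$ is a monomorphism.

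Thus $T \cong B \otimes S^1$ in the homotopy category of $\E$. As before, this isomorphism is represented by a weak equivalence $T \lra Z_0$, where $Z_0$ is an extension of $B \otimes S^1$ by finitely many horns. Let $Z$ be its mapping cylinder in $\E$, and let $j \colon T \lra Z$ be the inclusion of the free end. Since $A \lra T$ and $A \lra Z_0$ are monomorphisms, $j$ is a trivial cofibration. The vertex of $S^1$ gives a morphism $B \lra B \otimes S^1 \lra Z_0 \lra Z$ in $\E$, which is a section as required in Definition \ref{defres}. Both $T$ and $Z$ are finitely presentable, so (i) holds.
\end{proof}

\begin{corollary} \label{corgroup}
Let $G$ be a group. The trivial cofibrations of the injective model structure on simplicial $G$-sets admit finitely presentable generators if and only if every subgroup of $G$ has a finitely dominated classifying space.
\end{corollary}
\begin{proof}
The non-empty subpresheaves of cyclic presheaves are the orbits. The Borel construction identifies the homotopy theory of simplicial $G$-sets with that of spaces over $BG$. It takes the orbit with stabiliser $H$ to $BH$, and the finite cell complexes correspond to the finite complexes over $BG$. Any domination of $BH$ by a finite complex can be regarded as a domination over $BG$, so the result follows from Theorem \ref{thmfin}.
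\end{proof}

So finitely presentable generators exist for $G = \mathbb{Z}^n$, but not for a free group of rank two, nor for any group with torsion. In the last case more is true.

\begin{proposition} \label{proptors}
If a group $G$ has an element of prime order $\ell$, then no set of morphisms with finite-dimensional domains generates the trivial cofibrations of the injective model structure on simplicial $G$-sets.
\end{proposition}
\begin{proof}
Let $S$ be the disjoint union of the orbits $H \backslash G$, where $H$ runs over the subgroups with no element of order $\ell$, and let $X = \cosk_0 S$. Then $X \lra \Delta^0$ is a weak equivalence. It has no section, and so is not an injective fibration. We show that it nevertheless lifts against every trivial cofibration $P \lra Q$ with $P$ finite-dimensional.

Suppose given $P \lra X$, and let $C$ be a subgroup of order $\ell$. Then $C$ acts freely on $P$, so the Borel construction of $C$ acting on $Q$ is weakly equivalent to the finite-dimensional simplicial set $P/C$. If $C$ fixed a vertex of $Q$, then $BC$ would be a retract of this Borel construction, which is impossible since $BC$ has non-zero homology in arbitrarily high degrees. Hence no vertex of $Q$ is fixed by an element of order $\ell$. The morphism $P_0 \lra S$ therefore extends to $Q_0$, one orbit at a time, and so $P \lra X$ extends to $Q$.
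\end{proof}

\begin{remark}
Proposition \ref{proptors} applies in particular to the pushout-products of inclusions of presheaves with horn inclusions of simplicial sets. These morphisms express condition (a) of Corollary \ref{corcrit}, so condition (b) cannot be omitted, even when $\C$ is the group of order two.
\end{remark}

\end{document}
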